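# Minors in edge expanders: a nearly optimal bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n,\alpha,d)$ be the largest $m$ such that every $n$-vertex graph with edge expansion at least $\alpha$ and maximum degree at most $d$ contains every graph of size at most $m$ as a minor. Chuzhoy and Nimavat asked for the order of $f$ when $\alpha<1$. The best known bound, due to Krivelevich and Nenadov, is $f=\Omega(\alpha^2n/(d^2\log n))$. We replace $d^2$ by $d\log^3d$, and show that the new bound is optimal up to a factor $O(\log^3 d\cdot\log(1/\alpha))$.

## 1. Introduction

Graphs are simple unless they are called multigraphs, which may have loops and parallel edges. We write $\delta S$ for the set of edges with exactly one end in $S$. A graph on $n\ge2$ vertices is an *$\alpha$-expander* if $|\delta S|\ge\alpha|S|$ whenever $|S|\le n/2$. The *size* of a graph $H$ is $|V(H)|+|E(H)|$. We write $\log$ for $\log_2$, and all implicit constants are absolute.

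### Previous results

Kleinberg and Rubinfeld [2] proved $f\ge n/\log^{\kappa}n$, with $\kappa$ depending on $\alpha$ and $d$. Chuzhoy and Nimavat [1] proved $f\ge(\alpha/d)^{C}n/(C\log n)$ for an absolute constant $C$. They noted that the order $n/\log n$ is optimal when $\alpha$ and $d$ are fixed. Independently, Krivelevich and Nenadov [3, Theorem 8.1] proved a theorem on vertex expanders which gives
$$f(n,\alpha,d)=\Omega\!\left(\frac{\alpha^2n}{d^2\log n}\right).$$
To my knowledge this is still the best bound.

Later work treats much stronger expanders: those in which small vertex sets expand by a large factor [4], and, for complete minors, those with $\alpha=\Omega(d)$ [5]. The recent proofs of the Alon–Seymour–Thomas separator conjecture [6, 7] give a complete minor of size $\Omega(\alpha^2n/d^2)$ in our setting. Like [3], this uses only the vertex expansion $\alpha/d$, and so it loses $d^2$.

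### New results

**Theorem 1.** *There is an absolute constant $c>0$ such that the following holds for all $\alpha>0$ and $d\ge2$. Every $n$-vertex $\alpha$-expander of maximum degree at most $d$ contains as a minor every graph whose size $m$ satisfies*
$$m\log(2m)\le \frac{c\,\alpha^2 n}{(1+\alpha)\,d\log^3d}.$$

**Theorem 2.** *There are absolute constants $\alpha_0,g_0>0$ such that, if $0<\alpha\le\alpha_0$, $d\ge5$ and $g:=\alpha^2n/d\ge g_0$, then*
$$\Omega\!\left(\frac{g}{\log g\,\log^3d}\right)\le f(n,\alpha,d)\le O\!\left(g\cdot\min\Big\{1,\frac{\log(1/\alpha)}{\log g}\Big\}\right).$$

The lower bound follows from Theorem 1 for all $\alpha\le1$ and $g\ge2$. It improves the Krivelevich–Nenadov bound by a factor $\Omega(d/\log^3d)$, and it also replaces $\log n$ by $\log g$. The upper bound shows that the exponents of $\alpha$ and $d$ are now both optimal.

Theorem 1 also gives edge separators.

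**Corollary 3.** *Let $G$ have $n\ge2$ vertices and maximum degree at most $d\ge2$. Suppose that some graph of size $m$ is not a minor of $G$, and put $\mu=m\log(2m)\log^3d$. Then one can delete $O(\sqrt{\mu dn}+\mu d)$ edges of $G$ so that every component has at most $n/2$ vertices.*

For comparison, Joret, Lochet and Seweryn [8] obtain $O(r^2(\log r)^{1/4}\sqrt{dn})$ when $K_r$ is excluded.

I do not close the logarithmic gap in Theorem 2. Also, the proof is existential: unlike [1, 3], it does not give an efficient algorithm.

### Method

A typical connecting path has about $(d/\alpha)\log n$ vertices, and deleting a vertex can remove $d$ edges from a cut. Charging this against cuts of size $\alpha n$ gives the previous bound.

We show that the paths can be chosen to do almost $d$ times less damage. We measure connectivity by a strictly convex version of the minimum balanced cut. Paths are routed in batches, each mostly inside a fresh random vertex set. Strict convexity then absorbs most of the damage done by a batch (Proposition 11).

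Several ingredients adapt known ideas:

- Section 2 is in the spirit of cut sparsification [9]. It uses ball growing [10] and the minimax passage from stretch to congestion [11].
- Replacing stars by random edges is familiar from Laplacian solvers [12].
- Cutting a path into well-connected segments follows Reed and Wood [13].
- Lemma 13 is region growing [14, 15].
- Lemma 14 uses Friedman–Pippenger embeddings with roll-back [16, 17]. Its use of an auxiliary expander follows Frieze [18] and [1].

The proof of Theorem 1 is self-contained apart from Menger's theorem and the minimax theorem.

### Notation

For a nonnegative function $x$ on a finite set, let $x(A)=\sum_{a\in A}x(a)$, and let $\|x\|$ be the sum of all its values. Put $y_+=\max(y,0)$.

A random vertex set $\mathbf S$ defines a *cut metric*
$$\nu(a,b)=\Pr[\mathbf S\text{ separates }a\text{ from }b].$$
It takes values in $[0,1]$ and satisfies the triangle inequality. We regard it as a function on edges, so that $\|\nu\|=\mathbb E|\delta\mathbf S|$.

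A *$q$-sample* of a set contains each element independently with probability $q$. We always assume $0<q\le1/2$.

## 2. Sampling the edges of a multigraph

In this section $Y$ is a multigraph with edge set $E$ and at most $N$ vertices, $U$ is a $q$-sample of $E$, and $K\ge2$ is an integer.

For every finite nonempty family $\mathcal A$ of functions $E\to[0,1]$,
$$\mathbb E\max_{a\in\mathcal A}\big(a(U)-2q\|a\|\big)\le\ln|\mathcal A|,\qquad \mathbb E\max_{a\in\mathcal A}\big(\tfrac q2\|a\|-a(U)\big)\le\ln|\mathcal A|.\tag{1}$$
Indeed, $e^y\le1+2y$ and $e^{-y}\le1-y/2$ on $[0,1]$. So each bracketed variable $X$ has $\mathbb Ee^X\le1$, and (1) follows from Jensen's inequality.

**Lemma 4.** *There is $Z\subseteq E$, depending on $U$, with $\mathbb E|Z|\le8N/q$, such that every vertex set $S$ satisfies*
$$|\delta S\cap U|+q\,|\delta S\cap(Z\setminus U)|\ge\tfrac q4|\delta S|.$$

*Proof.* Start with $Z=\emptyset$. While some $S$ has $|(\delta S\setminus Z)\cap U|<\frac q4|\delta S\setminus Z|$, add $\delta S$ to $Z$. At the end the required inequality holds, and $|Z\cap U|\le\frac q4|Z|$.

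Take the symmetric difference of a uniformly random subfamily of the chosen sets $S$. Its cut lies in $Z$ and contains each edge of $Z$ with probability $1/2$. Hence some set $S$ satisfies $\frac q2|\delta S|-|\delta S\cap U|\ge\frac q8|Z|$. Now apply (1) to the indicator functions of the at most $2^N$ cuts. ∎

We next bound the sample from above, counting only the part of a cut metric that exceeds given thresholds.

**Lemma 5.** *Fix $\theta:E\to\mathbb R_{\ge0}$. There is $Z\subseteq E$, depending on $U$, with $\mathbb E|Z|\le8K^{11}N$, such that every cut metric $\nu$ satisfies*
$$\sum_{e\in U\setminus Z}\big(\nu(e)-\theta(e)-\tfrac1K\big)_+\le2q\|(\nu-\theta)_+\|+\tfrac2K\|\nu\|.$$

*Proof.* For a tuple $x$ of $K^2$ vertex sets, let $\hat x(e)$ be the fraction of these sets that cut $e$. Put $\psi_x=(\hat x-\theta-1/K)_+$ and $E_x=\{e:\hat x(e)>0\}$. The function $\psi_x$ takes values in $[0,1]$ and vanishes outside $E_x$.

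Start with $Z=\emptyset$. While some tuple $x$ violates
$$\psi_x(U\setminus Z)\le2q\|\psi_x\|+K^{-3}|E_x|,\tag{2}$$
add $E_x$ to $Z$. Each step enlarges $Z$, so eventually (2) holds for all $x$.

Given $\nu$, let $x$ consist of independent copies of the random set defining $\nu$. By Jensen's inequality, $\mathbb E\psi_x\ge(\nu-\theta-1/K)_+$. Since $(y-1/K)_+\le Ky^2/4$ and $\operatorname{Var}\hat x(e)\le\nu(e)/K^2$, we also have $\mathbb E\psi_x\le(\nu-\theta)_++\nu/(4K)$. Finally, $\mathbb E|E_x|\le K^2\|\nu\|$. Averaging (2) over $x$ gives the asserted inequality.

It remains to bound $|Z|$. Let $x_1,\dots,x_r$ be the chosen tuples. Put $\Sigma=\sum_i|E_{x_i}|\ge|Z|$ and $a=\max_i\psi_{x_i}$. An edge contributes to the left side of at most one of the violated inequalities. Summing them therefore gives
$$a(U)-2q\|a\|\ge K^{-3}\Sigma.$$
Place the tuples independently and uniformly into $k=4K^6$ buckets. Let $y_j$ be the coordinatewise symmetric difference of the tuples in bucket $j$, and put $a'=\max_{j\le k}\psi_{y_j}$.

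Suppose that $e$ lies in exactly $m_e$ of the sets $E_{x_i}$. Then $a'(e)=a(e)$ unless two of those $m_e$ tuples share a bucket. This has probability at most $\min(1,m_e^2/k)\le m_e/\sqrt k$. Since $\sum_em_e=\Sigma$, some placement has $\sum_e|a'(e)-a(e)|\le K^{-3}\Sigma/2$. For that placement,
$$a'(U)-2q\|a'\|\ge K^{-3}\Sigma/2.$$
The function $a'$ is determined by $kK^2=4K^8$ vertex sets. So it belongs to a family of at most $2^{4K^8N}$ functions that does not depend on $U$. By (1), $\mathbb E\Sigma\le8K^{11}N$. ∎

To reduce $K^{11}$ to $\log K$, we move the ends of the edges onto a small vertex set. A *scheme* assigns to every edge $e$ a set $W_e\subseteq E$ and a pair $\tilde e$ of vertices, possibly equal, such that
$$|\nu(e)-\nu(\tilde e)|\le\nu(W_e)\quad\text{for every cut metric }\nu.$$
Its *support* is $\bigcup_eW_e$. Its *roots* are the vertices that occur in a pair $\tilde e$ of two distinct vertices. Put $r_0=\lceil11\log K\rceil$ and $\lambda=12r_0$.

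**Lemma 6.** *Suppose $|E|\le KN$. There is a random scheme that always has at most $\lambda N/K^{11}$ roots and support of size at most $\lambda N$, and that satisfies $\mathbb E|\{e:e'\in W_e\}|\le\lambda$ for every $e'\in E$.*

*Proof.* We first show that any multigraph on at most $N$ vertices has a scheme with at most $N/K^{11}$ roots, support of size at most $2N$, and $|W_e|\le4r_0$ for all $e$.

Let $B_r(v)$ denote the ball of radius $r$ in the current multigraph. While there are a vertex $v$ and an integer $0\le r<r_0$ with $|B_{r+1}(v)|\le2|B_r(v)|$, record a breadth-first tree of $B_{r+1}(v)$ and delete $B_r(v)$. Every edge $e$ deleted in this step has both ends in the tree. Let $W_e$ be the tree path between them, and let $\tilde e$ be a pair of equal vertices.

When this stops, every remaining ball of radius $r_0$ has at least $2^{r_0}\ge K^{11}$ vertices. Choose a maximal set $R$ of remaining vertices at pairwise distance greater than $2r_0$. Then $|R|\le N/K^{11}$, and a breadth-first forest rooted at $R$ has depth at most $2r_0$. For a remaining edge $e$, let $\tilde e$ consist of the roots of its two ends, and let $W_e$ be the union of the two paths to those roots. The trees and the forest have at most $2N$ edges in total, as claimed.

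Now let $y$ be any probability distribution on $E$. For the at most $N$ edges with $y(e)>1/N$, take $W_e=\{e\}$ and a pair of equal vertices. Divide the other edges into at most $\lceil\log K\rceil+1\le r_0$ classes. One class has $y\le1/(KN)$, and on each other class $y$ varies by a factor of at most two. Apply the construction above to each class separately.

The combined scheme meets both size bounds of the lemma, and
$$\sum_ey(W_e)\le\sum_e4r_0\Big(2y(e)+\frac1{KN}\Big)\le\lambda.$$
There are finitely many schemes, so the minimax theorem finishes the proof. ∎

**Lemma 7.** *Suppose $|E|\le KN$, and fix $\theta:E\to\mathbb R_{\ge0}$. There is $\ell:U\to\mathbb R_{\ge0}$, depending on $U$, with $\mathbb E\,\ell(U)\le11\lambda(N+\|\theta\|)$, such that every cut metric $\nu$ satisfies*
$$\sum_{e\in U}(\nu(e)-\ell(e))_+\le6\lambda\big(q\|(\nu-\theta)_+\|+\|\nu\|/K\big).$$

*Proof.* Let $\omega$ be the random scheme of Lemma 6, independent of $U$. For each $\omega$, the pairs $\tilde e$ of distinct vertices form a multigraph on the roots, with edges indexed by the corresponding edges $e$. Apply Lemma 5 to it with thresholds $\theta(e)+\theta(W_e)$. This gives $Z_\omega\subseteq E$ with $\mathbb E_U|Z_\omega|\le8\lambda N$. Put
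$$b_\omega(e)=\mathbf 1[e\in Z_\omega]+\theta(e)+2\theta(W_e)+1/K.$$
Let $A_{ee'}=\Pr_\omega[e'\in W_e]$ and $L_{e'}=\sum_{e\in U}A_{ee'}$. Call $e'$ *overloaded* if $L_{e'}>2q\lambda$. Define
$$\ell(e)=\mathbb E_\omega b_\omega(e)+\sum_{e'\text{ overloaded}}A_{ee'}.$$

*The mean of $\ell(U)$.* Let $p_{e'}$ be the probability that $e'$ is in the support of $\omega$. Then $A_{ee'}\le p_{e'}$ and $\sum_eA_{ee'}\le\lambda$. Hence $L_{e'}$ has mean at most $q\lambda$ and variance at most $q\lambda p_{e'}$. If $e'$ is overloaded, then $L_{e'}\le2(L_{e'}-\mathbb EL_{e'})^2/(q\lambda)$. So the overloaded edges contribute at most $2\sum_{e'}p_{e'}\le2\lambda N$ in expectation. Altogether,
$$\mathbb E\,\ell(U)\le8\lambda N+(1+2\lambda)\|\theta\|+N+2\lambda N\le11\lambda(N+\|\theta\|).$$

*The inequality.* Fix $U$ and $\nu$. Put $h=(\nu-\theta)_+$ and
$$\xi_\omega(e)=\mathbf 1[e\notin Z_\omega]\,\big(\nu(\tilde e)-\theta(e)-\theta(W_e)-1/K\big)_+.$$
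The definition of a scheme and the bound $\nu\le1$ give
$$\nu(e)\le b_\omega(e)+\xi_\omega(e)+h(W_e),\qquad \big(\nu(\tilde e)-\theta(e)-\theta(W_e)\big)_+\le h(e)+h(W_e).$$
By the second inequality and Lemmas 5 and 6,
$$\mathbb E_\omega\xi_\omega(U)\le(1+\lambda)\big(2q\|h\|+2\|\nu\|/K\big).$$
Averaging the first inequality over $\omega$ gives
$$\sum_{e\in U}(\nu(e)-\ell(e))_+\le\mathbb E_\omega\xi_\omega(U)+\sum_{e'\text{ not overloaded}}L_{e'}h(e').$$
The last sum is at most $2q\lambda\|h\|$, and the lemma follows. ∎

## 3. Sampling the vertices of a simple graph

In Sections 3–5, $d$ is an integer larger than a suitable absolute constant.

A *network* is a simple bipartite graph $\Gamma=(V,E)$ of maximum degree at most $d$, with $t$ distinguished vertices of degree at most one, called *ports*. Here $t$ is positive and even. In Sections 3 and 4 we write $n=|V|$.

A set $S$ is *balanced* if $S$ and $V\setminus S$ each contain at least $t/48$ ports. For $w:E\to[0,1]$, let $\operatorname{bal}(w)$ be the minimum of $w(\delta S)$ over balanced sets $S$. Let $w(v,S)$ be the weight of the edges from $v$ to $S$, and put
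$$\deg_w(v)=w(v,V),\qquad \sigma_v^w(S)=\min\{w(v,S),\,w(v,V\setminus S)\}.$$
We omit $w$ when $w\equiv1$.

The next lemma is where simplicity is used. It represents stars of large degree by the edges of a multigraph with few vertices.

**Lemma 8.** *Let $D>0$, and let $J$ be a nonempty set of vertices with $D<\deg_w(v)\le2D$. Let $b:V\to\mathbb R_{\ge0}$ satisfy $w(va)\le b(a)$ for all edges $va$ with $v\in J$. There is a random multigraph $Y$ on at most $4\|b\|/D$ vertices of $V$ whose edges are indexed by a subset of $J$. The edge $e_v$, when present, joins neighbours of $v$. For all $v\in J$, all sets $S$ and all neighbours $a$ of $v$,*
$$\frac{\sigma^w_v(S)}{8D}\le\Pr[e_v\in\delta_YS]\le\frac{\sigma_v^w(S)}{2D},\tag{3}$$
$$\mathbb E[\text{number of ends of }e_v\text{ equal to }a]\le\frac{w(va)}{2D}.\tag{4}$$
*An absent edge contributes zero, here and below.*

*Proof.* Since $\Gamma$ is simple, $\|b\|\ge\deg_w(v)>D$ for $v\in J$. Draw two lists, each of $\lceil\|b\|/D\rceil$ independent vertices with distribution $b/\|b\|$. The listed vertices form $V(Y)$.

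Each $v\in J$ scans both lists, independently accepting an entry $a$ with probability $w(va)/b(a)$, or zero if $a$ is not a neighbour. In each list it accepts some entry with probability at least $1-1/e>1/2$. If it succeeds in both, let $e_v$ join the first accepted entries of the two lists. Then discard $e_v$ independently with the probability that makes it present with probability exactly $1/4$.

Given that $e_v$ is present, its ends are independent, with distribution $w(va)/\deg_w(v)$. This gives (4). It also gives
$$\Pr[e_v\in\delta_YS]=\frac{w(v,S)\,w(v,V\setminus S)}{2\deg_w(v)^2},$$
which implies (3). ∎

In the next two lemmas, $I$ is one side of the bipartition of $\Gamma$ and $U$ is a $q$-sample of $I$. We always take $Y$ independent of $U$. Given $Y$, the edges $e_v$ with $v\in U$ then form a $q$-sample of $E(Y)$.

**Lemma 9.** *Fix $\theta:E\to\mathbb R_{\ge0}$. There is $\ell:U\to\mathbb R_{\ge0}$, depending on $U$, with*
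$$\mathbb E\sum_{v\in U}\deg(v)\ell(v)=O\big(d(n+\|\theta\|)\log d\big),$$
*such that every random set $\mathbf S$, with cut metric $\nu$, satisfies*
$$\sum_{v\in U}\big(\mathbb E\sigma_v(\mathbf S)-\ell(v)\big)_+\le C_1\log d\,\big(q\|(\nu-\theta)_+\|+\|\nu\|/d^2\big).$$
*Here $C_1\ge1$ is an absolute constant.*

*Proof.* Take $K=d^2$, so that $\lambda=O(\log d)$. Put $\ell=0$ on isolated vertices. Divide the rest of $I$ into classes $J=\{v\in I:D<\deg v\le2D\}$, where $D=\frac12,1,2,4,\dots$ and $D<d$.

For each nonempty class, take $Y$ from Lemma 8 with $w\equiv1$ and $b\equiv1$. It has at most $N=4n/D$ vertices and at most $n\le KN$ edges. Give an edge $e_v=aa'$ the threshold $\theta(va)+\theta(va')$. Let $\ell_Y$ be the function from Lemma 7, and set $\ell(v)=8D\,\mathbb E_Y\ell_Y(e_v)$.

By (4), the thresholds in $Y$ have expected sum $O(\|\theta\|/D)$. So $\mathbb E\,\ell(U\cap J)=O(\lambda(n+\|\theta\|))$. Multiplying by $2D$ and summing the geometric series proves the first assertion.

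For the second, put $h=(\nu-\theta)_+$. By the triangle inequality, an edge $e_v=aa'$ has $\nu(e_v)\le\nu(va)+\nu(va')$, and $\nu(e_v)$ exceeds its threshold by at most $h(va)+h(va')$. Using (3), convexity, Lemma 7 and (4),
$$\begin{aligned}\sum_{v\in U\cap J}\big(\mathbb E\sigma_v(\mathbf S)-\ell(v)\big)_+&\le8D\,\mathbb E_Y\sum_{v\in U\cap J}\big(\nu(e_v)-\ell_Y(e_v)\big)_+\\&\le24\lambda\sum_{v\in J}\sum_{e\ni v}\big(qh(e)+\nu(e)/K\big).\end{aligned}$$
Now sum over the classes. ∎

**Lemma 10.** *Let $w:E\to[0,1]$ and $b:V\to\mathbb R_{\ge0}$ satisfy $w(va)\le b(a)$ for all edges $va$ with $v\in I$. There is a weighting $0\le w'\le w$, depending on $U$, such that:*

1. *$w'(va)\le q\,w(va)$ whenever $v\in I\setminus U$;*
2. *$\mathbb E\sum_{v\in I\setminus U}\deg_{w'}(v)=O(qn+\|b\|\log d)$;*
3. *$\operatorname{bal}(w')\ge\frac q{16}\operatorname{bal}(w)$.*

*Proof.* Every edge has exactly one end $v$ in $I$. If $v\in U$, keep its weight. If $v\notin U$ and $\deg_w(v)\le1$, multiply its weight by $q$. Edges of the second kind contribute at most $qn$ to item 2.

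Divide the vertices of $I$ with $\deg_w(v)>1$ into $O(\log d)$ classes $J=\{v\in I:D<\deg_w(v)\le2D\}$. For each nonempty class, take $Y$ from Lemma 8 and $Z_Y$ from Lemma 4. For $v\in J\setminus U$, put
$$w'(va)=2qD\,\Pr_Y[e_v\in Z_Y\text{ and }a\text{ is an end of }e_v].$$
Item 1 follows from (4). The class contributes at most $4qD\,\mathbb E|Z_Y|\le128\|b\|$ to item 2, which proves that item.

Let $S$ be balanced. For $v\in J\cap U$, the edges of $\delta S$ at $v$ have $w'$-weight at least $\sigma_v^w(S)\ge2D\Pr[e_v\in\delta_YS]$. For $v\in J\setminus U$, they have $w'$-weight at least $2qD\Pr[e_v\in Z_Y\cap\delta_YS]$. This is because, when $S$ cuts $e_v$, it separates $v$ from one end of $e_v$. By Lemma 4 and (3), the total over $J$ is at least
$$2D\cdot\frac q4\sum_{v\in J}\Pr[e_v\in\delta_YS]\ge\frac q{16}\sum_{v\in J}\sigma_v^w(S).$$
Form $S'$ from $S$ by placing each $v\in I$ with $\deg_w(v)>1$ on the side that minimizes its cut weight. Since $I$ is independent, we have shown that $w'(\delta S)\ge\frac q{16}w(\delta S')$. No port was moved, so $S'$ is balanced. ∎

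## 4. The price of deleting vertices

Put $\beta=1/\log(1+d)$. Define $F:[0,1]\to\mathbb R$ by
$$F(0)=0,\qquad F'(x)=1+\beta\log(1+dx).$$
Then $F$ is convex and $x\le F(x)\le2x$. If $u\ge2x+1/d$, then $F'(u)-F'(x)\ge\beta$. Consequently,
$$F(y)\ge F(x)+F'(x)(y-x)+\beta\,(y-2x-1/d)_+.\tag{5}$$

Define the potential
$$\Phi(\Gamma)=\min_\nu\sum_{e\in E}F(\nu(e)),$$
where $\nu$ ranges over the cut metrics of random balanced sets. These form a compact convex set. A set consisting of half the ports is balanced and cuts at most $t/2$ edges, so
$$\operatorname{bal}(1)\le\Phi(\Gamma)\le2\operatorname{bal}(1)\le t.$$

From now on, fix
$$q=\frac{\beta}{8C_1\log d}=\Theta(\log^{-2}d),\qquad \eta=\frac{4C_1\log d}{d^2}\le\frac12.$$
For a vertex set $P$, let $\Gamma\ominus P$ be the network obtained by deleting all edges that meet $P$.

**Proposition 11.** *Every network $\Gamma$ has weights $w:E\to[0,1]$ and prices $\ell:V\to[1,\infty)$ such that:*

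- *(a) $\operatorname{bal}(w)\ge q^2\Phi(\Gamma)/512$;*
- *(b) $\sum_v\deg_w(v)\ell(v)=O(qdn\log d)$;*
- *(c) $\Phi(\Gamma\ominus P)\ge(1-\eta)\Phi(\Gamma)-2\ell(P)$ for every vertex set $P$ containing no port.*

*Proof.* Let $\nu_0$ attain $\Phi(\Gamma)$, and put $\theta=2\nu_0+1/d$. Then $\|\theta\|\le2t+n/2\le3n$.

Let $V_1,V_2$ be the sides of $\Gamma$, with independent $q$-samples $U_1,U_2$. Put $\chi=1$ on $U_1\cup U_2$ and $\chi=q$ elsewhere, so that $\mathbb E\chi(v)\le2q$.

Apply Lemma 10 with $I=V_1$, unit weights and $b\equiv1$. This gives weights $w_1$ depending only on $U_1$. Apply it again to $w_1$ with $I=V_2$, taking $b=\chi$ on $V_1$ and $b=0$ on $V_2$. Call the result $w$. Then (a) holds for every outcome, and
$$w(uv)\le w_1(uv)\chi(v)\le\chi(u)\chi(v)\qquad(u\in V_1,\ v\in V_2).$$

On $U_i$, let $\ell_0$ be the function given by Lemma 9 for $I=V_i$ and $\theta$. It depends only on $U_i$. Put $\ell_0=d$ outside $U_1\cup U_2$, and let $\ell=\ell_0+1$.

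*Proof of (b).* We have $\mathbb E\sum_v\deg_w(v)\le4q^2dn$. We split $\sum_v\deg_w(v)\ell_0(v)$ into three parts.

- For $v\in U_i$, we have $\deg_w(v)\le\sum_{a\sim v}\chi(a)$. This bound is independent of $U_i$ and has mean at most $2q\deg(v)$. By Lemma 9, these vertices contribute $O(qdn\log d)$ in expectation.
- For $v\in V_1\setminus U_1$, the mean of $\deg_w(v)$ given $U_1$ is at most $2q\deg_{w_1}(v)$. By the first application of Lemma 10, these vertices contribute $O(qdn\log d)$.
- In the second application of Lemma 10, $\mathbb E\|b\|\le2qn$. So $V_2\setminus U_2$ also contributes $O(qdn\log d)$.

Fix an outcome for which the total is at most its mean. Then (b) holds.

*Proof of (c).* Let $\mathbf S$ be a random balanced set attaining $\Phi(\Gamma\ominus P)$. In each outcome, choose $\mathbf S\cap P$ anew so as to minimize $|\delta_\Gamma\mathbf S|$. This affects neither balance nor the cut in $\Gamma\ominus P$. By minimality, each $v\in P$ now meets exactly $\sigma_v(\mathbf S)$ edges of $\delta_\Gamma\mathbf S$.

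Let $\nu$ be the cut metric of $\mathbf S$. On the edges of $\Gamma$, put $h=(\nu-\theta)_+$ and $\Psi=\sum_eF(\nu(e))\ge\|\nu\|$. Optimality of $\nu_0$ gives $\sum_eF'(\nu_0(e))(\nu(e)-\nu_0(e))\ge0$. Hence (5) yields
$$\Psi\ge\Phi(\Gamma)+\beta\|h\|.$$
We now use $F(x)\le2x$, then Lemma 9 on $U_1$ and $U_2$ and the bound $\sigma_v\le d$ elsewhere:
$$\begin{aligned}\Phi(\Gamma\ominus P)&\ge\Psi-2\sum_{v\in P}\mathbb E\sigma_v(\mathbf S)\\&\ge\Psi-2\ell(P)-4C_1\log d\,\big(q\|h\|+\|\nu\|/d^2\big)\\&\ge(1-\eta)\Psi-\tfrac\beta2\|h\|-2\ell(P)\\&\ge(1-\eta)\Phi(\Gamma)-2\ell(P).\end{aligned}$$
This proves (c). ∎

## 5. Three routing tools

### Extracting a network

**Lemma 12.** *Let $G=(V,E)$ be a bipartite $a$-expander with $n$ vertices and maximum degree at most $d$. Let $M$ be a positive even integer with $an\ge32Md$. Then there are a path $Q$ in $G$, disjoint subpaths $Q_1,\dots,Q_M$, a multiple $t$ of $M$ with $an/64\le t\le an$, and a choice of $t/M$ edges from each $Q_i$ to $V\setminus V(Q)$, with the following property.*

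*Form a network $\Gamma_0$ from $G-V(Q)$ by keeping each chosen edge as a pendant edge, its end on $Q$ being replaced by a new port. Then $\Phi(\Gamma_0)\ge t/96$.*

*Proof.* First, $G$ has a path $Q^*$ such that every component of $G-V(Q^*)$ has at most $n/2$ vertices. To find it, start at any vertex. While the complement of the path has a component with more than $n/2$ vertices, extend the path by one vertex into that component. The last vertex always has a neighbour in the next such component, if there is one.

For $X\subseteq V$, put
$$\rho(X)=\min_{B\supseteq X}\big(|\delta B|+a|B|/3\big).$$
If $B\supseteq V(Q^*)$, expansion of the components of $G-B$ gives $|\delta B|\ge a(n-|B|)$. Hence $\rho(V(Q^*))\ge an/3$. Also $\rho(\emptyset)=0$, and adding a vertex increases $\rho$ by at most $d+a/3\le2d$. So some initial segment $Q$ of $Q^*$ has $an/12\le\rho(V(Q))\le an/6$.

Let $B$ attain $\rho(V(Q))$. Then $|B|\le n/2$, so $a|B|\le|\delta B|$. It follows that $|\delta B|\ge\frac34\rho(V(Q))\ge an/16$.

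Consider $S\subseteq V\setminus B$ with $|S|\le n/2$. Suppose it sends $x$ edges to $B$ and $y$ edges to $V\setminus(B\cup S)$. Minimality of $B$ gives $y-x+a|S|/3\ge0$, and expansion gives $a|S|\le x+y$. Therefore
$$y\ge x/2.\tag{6}$$

Minimality also gives $|\delta B'|\ge|\delta B|$ whenever $V(Q)\subseteq B'\subseteq B$. By Menger's theorem, there are $|\delta B|$ edge-disjoint paths from $Q$ to $V\setminus B$, each meeting these two sets only at its ends. Call them *links*. At most $d$ links start at any vertex.

Put $\kappa=\lfloor|\delta B|/(2M)\rfloor\ge d$. Going along $Q$, greedily cut off $M$ subpaths, each containing the starts of between $\kappa$ and $2\kappa$ links. Keep exactly $\kappa$ links for each subpath, and choose their first edges. Then $t=M\kappa$ lies between $|\delta B|/4$ and $|\delta B|/2$, which is within the required range.

In $\Gamma_0$, the kept links are edge-disjoint paths from the ports to $V\setminus B$, and they use no edge inside $V\setminus B$. Consider a cut with at least $p$ ports on each side, and suppose it cuts $j$ links. It divides $V\setminus B$ into two parts, each meeting at least $p-j$ edges of $\delta_GB$. By (6), applied to the smaller part, the cut has at least $j+(p-j)/2\ge p/2$ edges. Thus $\Phi(\Gamma_0)\ge\operatorname{bal}(1)\ge t/96$. ∎

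The ports that come from $Q_i$ form the $i$-th *group*.

### Finding a cheap path

**Lemma 13.** *Let the ports of a network $\Gamma$ be divided into $M$ equal groups. Let $w:E\to[0,1]$ and $\ell:V\to[1,\infty)$ satisfy $\operatorname{bal}(w)\ge\tau$ and $\sum_v\deg_w(v)\ell(v)\le L$, where $\tau,L>0$. Then one can exclude fewer than $M/48$ groups so that any two other groups are joined by a path whose vertices have total price at most $6L\ln(M+1)/\tau$.*

*Proof.* Give each edge $uv$ length $\ell(u)+\ell(v)$, and let its *volume* be its weight times its length. The total volume is at most $L$. Put $R=3L\ln(M+1)/\tau$.

We delete balls one at a time, measuring distances in the remaining graph. Suppose some group has a remaining port, and the ball $B_R$ of radius $R$ around its remaining ports contains at most $t/2$ ports. Let $x(r)$ be the weight of the remaining edges leaving $B_r$, and put
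$$\operatorname{vol}(r)=L/M+\int_0^rx.$$
The integral is at most the volume of the remaining edges that meet $B_r$. In particular, $\operatorname{vol}(R)\le(M+1)\operatorname{vol}(0)$. By integrating $x/\operatorname{vol}$, we find $r\le R$ with $x(r)\le\frac{\tau}{3L}\operatorname{vol}(r)$. Delete this ball $B_r$ and repeat.

Each step deletes all remaining ports of a group, so there are at most $M$ steps. At all times, the boundary of the deleted set therefore has weight at most $\frac\tau{3L}\cdot2L<\tau$. So the deleted set is never balanced. It starts empty and gains at most $t/2$ ports per step. Hence it always contains fewer than $t/48$ ports.

Exclude the groups that lose all their ports; there are fewer than $M/48$ of them. When the process stops, the ball of radius $R$ around each other group contains more than $t/2$ ports. Any two such balls intersect, which gives a path of length at most $2R$. The price of this path is at most its length. ∎

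### A game

Lemma 13 does not let us join every pair of groups. The following game shows that this costs only a constant factor.

Start with an edgeless graph on $M=24m$ vertices. In each round, Blocker blocks at most $m/2$ vertices, for that round only. Builder then joins two distinct unblocked vertices by an edge.

**Lemma 14.** *For every graph $H$ of size $m$, Builder can create an $H$-minor in $O(m)$ rounds.*

*Proof.* **Step 1: building an expander.** Builder first creates a graph $X$ with an edge between any two disjoint $m$-sets. In any round, a uniformly random legal edge joins a given pair of such sets with probability at least $(m/2)^2/M^2=48^{-2}$. So some legal edge joins at least this fraction of the pairs not yet joined. There are at most $3^M$ pairs, so $O(m)$ rounds suffice.

Let $N(A)$ be the set of vertices with an $X$-neighbour in $A$. Then
$$|A\cup N(A)|>M-m\quad\text{whenever }|A|\ge m.\tag{7}$$

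Fix a set $R$ of $2m$ vertices. Let $A_0$ be a largest set with $|A_0|<m$ and $|N(A_0)\setminus(R\cup A_0)|\le2|A_0|$. Every set $A$ disjoint from $A_0$ with $|A|\le2m$ satisfies
$$|N(A)\setminus(R\cup A_0)|\ge2|A|.\tag{8}$$
Otherwise $A'=A\cup A_0$ would be larger than $A_0$ and satisfy $|N(A')\setminus(R\cup A')|\le2|A'|<6m$. Maximality would give $m\le|A'|<3m$, contradicting (7).

**Step 2: growing forests.** Work in $X-A_0$, with neighbourhoods taken in that graph. Consider rooted forests $\mathcal F$ in which each vertex $a$ has $\operatorname{ch}(a)\le2$ children. Put $\operatorname{ch}=0$ outside $\mathcal F$, and define the submodular function
$$s(A)=|N(A)\setminus V(\mathcal F)|-\sum_{a\in A}(2-\operatorname{ch}(a)).$$
Call $\mathcal F$ *good* if $s(A)\ge0$ whenever $|A|\le2m$. We need two facts.

*(i) Deleting a non-root leaf preserves goodness.* The subtracted sum increases only if $A$ contains the parent. In that case the freed leaf increases the first term by one as well.

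*(ii) If $\mathcal F$ is good and has at most $12m$ vertices, then any $a\in V(\mathcal F)$ with $\operatorname{ch}(a)<2$ can be given a new child, preserving goodness.*

To prove (ii), call $A$ *tight* if $|A|\le2m$ and $s(A)=0$. If $m\le|A|\le2m$, then (7) shows that the first term of $s(A)$ is at least $8m$. So tight sets have fewer than $m$ vertices. By submodularity, unions of tight sets are tight.

Suppose that no $b\in N(a)\setminus V(\mathcal F)$ can be used. Then for each such $b$ there is a tight set $A_b$ with $b\in N(A_b)$ and $a\notin A_b$. Their union $A$, possibly empty, is tight. But then $s(A\cup\{a\})=-(2-\operatorname{ch}(a))<0$, a contradiction.

**Step 3: building $H$.** Choose a distinct root in $R\setminus A_0$ for each vertex of $H$. By (8), these roots form a good forest. Using (ii), grow from the root of each $v$ a tree with a separate leaf $x_{v,e}$ for every edge $e$ at $v$. This needs at most $2\deg_H(v)$ new vertices, so the forest now has at most $4m$ vertices.

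Suppose $r\ge1$ edges of $H$ remain to be realized. From each of their $2r$ leaves, grow a binary tree with $\lfloor m/r\rfloor+1$ vertices, counting that leaf, and depth at most $\log(2m/r)$. This adds at most $2m$ vertices.

Now let Blocker move. Any $r$ of these trees together have more than $m$ vertices, so fewer than $r$ trees are entirely blocked. Hence some remaining edge $e=uv$ has an unblocked vertex in both of its trees. Builder joins these two vertices. Keep their two tree paths to $x_{u,e}$ and $x_{v,e}$, and use (i) to remove all other vertices added in this round.

The kept paths add at most
$$\sum_{r=1}^m2\log(2m/r)\le2m\log(2e)<5m$$
vertices in total. So the forest never exceeds $11m$ vertices, and (ii) always applies. At the end, the trees of the forest are the branch sets of an $H$-minor. ∎

## 6. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* Let $G$ be the expander and let $H$ have size $m$. By decreasing $c$, we may assume that $d$ is a sufficiently large integer.

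Keep only the edges of a maximum cut of $G$. This retains at least half of every cut $\delta S$, since otherwise switching the sides of the vertices of $S$ would enlarge the maximum cut. So we have a bipartite $(\alpha/2)$-expander.

Put $M=24m$. The hypothesis implies $m\le c\alpha n/d$, so Lemma 12 applies when $c$ is small. It gives a network $\Gamma_0$ with $t\ge\alpha n/128$ ports, $n_0\le(1+\alpha)n$ vertices and $\Phi(\Gamma_0)\ge t/96$.

Put $\tau=2^{-18}q^2t$. Since $d$ is large, $\eta t\le\tau/d$.

We play the game of Lemma 14 on the $M$ groups, realizing each of Builder's edges by a path. The rounds are divided into batches. We will maintain that the current network $\Gamma$ satisfies
$$\Phi(\Gamma)\ge t/192\quad\text{at the start of each batch.}\tag{9}$$

At the start of a batch, take $w$ and $\ell$ from Proposition 11. By (9), $\operatorname{bal}(w)\ge2\tau$. Let $P$ be the set of interior vertices of the paths chosen so far in this batch.

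As long as $\ell(P)<\tau/d$, we have $|P|<\tau/d$. So the edges meeting $P$ have total weight less than $\tau$, and every balanced cut of $\Gamma\ominus P$ has weight at least $\tau$. Apply Lemma 13 to $\Gamma\ominus P$ with $L=O(qdn_0\log d)$. Let Blocker block the excluded groups, of which there are fewer than $M/48=m/2$.

Builder chooses two other groups. Join them by a path in $\Gamma\ominus P$ of price at most
$$\Lambda=\frac{6L\ln(M+1)}{\tau}=O\!\left(\frac{dn_0\log^3d\,\log(2m)}{t}\right).$$
Add its interior to $P$. The interior contains no port, because ports have degree at most one.

Once $\ell(P)\ge\tau/d$, end the batch and replace $\Gamma$ by $\Gamma\ominus P$. By Proposition 11(c), the potential decreases by at most
$$\eta t+2\ell(P)\le3\ell(P).$$
The game lasts $O(m)$ rounds. So the total decrease over all completed batches is $O(m\Lambda)$. Since
$$\frac{t^2}{n_0}\ge\frac{\alpha^2n}{128^2(1+\alpha)},$$
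the hypothesis on $m$ makes this decrease at most $t/192$ when $c$ is small. Thus (9) holds by induction, and the game can be played to its end.

Each edge $ij$ of Builder corresponds to a path of $G$ from $Q_i$ to $Q_j$. The interiors of these paths are disjoint from each other and from $Q$. Hence Builder's graph is a minor of $G$, and so is $H$. ∎

*Proof of Corollary 3.* Take $\alpha=C(\sqrt{\mu d/n}+\mu d/n)$ with $C$ a large constant. By Theorem 1, no subgraph with more than $n/2$ vertices is an $\alpha$-expander.

While there is a component with more than $n/2$ vertices, delete a cut of it that has fewer than $\alpha$ edges per vertex of its smaller side. Charge these edges to that side. Each vertex is charged at most once, so at most $\alpha n$ edges are deleted. ∎

## 7. Proof of the upper bound in Theorem 2

We use two standard facts.

- There is $h_0>0$ such that a cubic $h_0$-expander on $p$ vertices exists for every sufficiently large even $p$ [19].
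- For large even $s$, there are at least $s^{s/3}$ non-isomorphic cubic graphs on $s$ vertices. Indeed, the number of labelled ones is $s^{3s/2}2^{-O(s)}$ [20].

### The construction

Take a cubic $h_0$-expander on $p$ vertices and an integer $k\ge2$. Replace each vertex by a $3k\times3k$ grid. Divide its top row into three intervals of $k$ vertices, one for each incident edge. Replace each edge by an order-preserving matching between its two intervals. The resulting graph $G_1$ has maximum degree at most four.

We claim that $G_1$ has expansion $\Omega(1/k)$. Fix a vertex set $S$, and consider a grid containing $x$ edges of $\delta S$. We can choose a side of the cut so that at most $x$ columns contain a vertex of the other side. This is trivial if $x\ge3k$. Otherwise, choose the side of an uncut row.

Move each grid entirely to its chosen side, obtaining a set $S'$. At most $3k|\delta S|$ vertices move. At most $x$ vertices move in the top row of a grid with $x$ cut edges, so $|\delta S'|\le|\delta S|$. The smaller side of $S'$ consists of at most $|\delta S'|/(h_0k)$ grids. Hence the smaller side of $S$ has at most $(3+9/h_0)k|\delta S|$ vertices, which proves the claim.

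Next, replace each edge of $G_1$ by $D=\lfloor(d-1)/4\rfloor$ parallel paths of length two. Then attach at most one pendant leaf to each vertex. Any resulting graph $G$ has maximum degree at most $d$.

Such a graph $G$ also has expansion $\Omega(1/k)$. Assign each vertex of $G_1$ to itself and each subdividing vertex to one of its two neighbours in $G_1$. Give each leaf the same assignment as its neighbour. Each vertex of $G_1$ receives at most $10D$ vertices. A set $S$ separates at most $2|\delta_GS|$ vertices from the vertices to which they are assigned. Moreover,
$$|\delta_GS|\ge D\,|\delta_{G_1}(S\cap V(G_1))|.$$
So the smaller side of $S$ has $O(k)|\delta_GS|$ vertices. Thus $G$ is a $(c_0/k)$-expander for an absolute constant $0<c_0\le1$.

Put $\alpha_0=c_0/2$ and $k=\lfloor c_0/\alpha\rfloor$. Before leaves are added, the graph has $pu$ vertices, where $u=\Theta(k^2d)$ does not depend on $p$. Let $p$ be the largest even integer with $pu\le n$. For large $g_0$ we have $p=\Theta(g)$ and $n\le2pu$. Adding $n-pu$ leaves gives an $\alpha$-expander $G$ with exactly $n$ vertices.

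### The genus bound

The graph $G$ can be drawn without crossings on a surface with one disc for each grid and one band for each matching. There are $p$ discs and $3p/2$ bands, so capping the boundary gives a closed surface of Euler genus at most $p$.

By Euler's formula, a minor of $G$ on $r$ vertices has at most $3r+3p$ edges. Hence some complete graph of size $O(p)$ is not a minor of $G$, and
$$f(n,\alpha,d)=O(p).\tag{10}$$

### Counting cubic minors

Counting minors is also the method of the upper bounds in [1, 4]. Here we count drawings, using the classical idea of normal curves.

Let $H$ be a cubic minor of $G$ with $s\le p$ vertices. Then $G$ contains a subdivision of $H$. The subdivision uses no leaf. Since $H$ is simple, it uses at most one of the parallel paths that replace any edge of $G_1$. So $G_1$ also contains a subdivision of $H$.

This gives a crossing-free drawing of $H$ on the discs and bands with two properties:

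- all vertices lie inside discs, with at most $9k^2$ in each;
- each band is traversed by at most $k$ parallel strands.

Among such drawings, choose one with the fewest strands. Then no arc of an edge within a disc joins two consecutive strands of the same band. Otherwise we could pull that arc back through the band and save two strands.

We now encode the drawing in a disc that contains $s_i$ vertices of $H$. Read the strand ends on its boundary in the order of the top row. Record the number of strand ends in each of the three intervals. For each of the $3s_i$ edge-ends at vertices in the disc, record the vertex or strand end at which its arc terminates. This takes $k^{O(s_i+1)}$ possible values.

The other strand ends are paired by noncrossing arcs, so their pairing is determined by a word of opening and closing brackets. The interval boundaries and the strand ends already recorded divide this word into at most $3s_i+3$ blocks. Within a block, an opening bracket is never immediately followed by a closing one, by the choice of the drawing. So each block consists of closing brackets followed by opening brackets, and is described by one integer between $0$ and $k$.

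Thus the disc has $k^{O(s_i+1)}$ possible records. The records of all discs determine $H$ up to isomorphism, and there are at most $2^{p+s}$ choices for the numbers $s_i$. Therefore, for each $s\le p$, the graph $G$ has at most $k^{C_2p}$ non-isomorphic cubic minors on $s$ vertices, where $C_2\ge1$ is absolute.

Let $s$ be the least even integer greater than $6C_2p\log k/\log p$. For large $p$ we have $s\ge\sqrt p$. If $s\le p$, then
$$s^{s/3}\ge p^{s/6}>k^{C_2p},$$
so some cubic graph of size $5s/2$ is not a minor of $G$. Together with (10), which also covers the case $s>p$, this gives $f(n,\alpha,d)=O(\min\{p,s\})$. Since $p=\Theta(g)$ and $k\le1/\alpha$, the upper bound follows. ∎
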